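\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\Cc}{\mathsf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The narrow escape problem for the Langevin process]{The Narrow Escape Problem for the Langevin Process: Mean Escape Time and Escape Location Probabilities from Effusion to Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic law of the escape event for a Langevin particle which is specularly reflected in a smooth bounded domain of $\R^d$, $d\ge2$, and leaves it through small windows. The results are uniform in the friction $\gamma$, which may tend to infinity or to zero. The escape time is exponential and independent of the escape window, and we identify the rate of each window. In the plane, a window $\Sigma$ of size $\e$ has the mean escape time $|\Omega|\big(\sqrt{2\pi}/|\Sigma|+\gamma|\ln\e|/\pi\big)$, and the description holds if and only if $\gamma/\e\to\infty$. In higher dimensions the rate is given by a kinetic capacity, which interpolates between the area of the window and its Newtonian capacity. We also prove Knudsen's effusion law, including the law of the escape velocity, for an arbitrary Borel set of small area and with no assumption on the billiard flow of the domain.

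\medskip
\noindent\textbf{Keywords.} Narrow escape problem, Langevin process, specular reflection, entropic metastability, effusion.\\
\textbf{AMS classification.} 60J60, 35Q84, 35B25, 82C31.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The narrow escape problem}
A particle moves at random in a cavity whose wall is pierced by a few small holes. The narrow escape problem asks two questions.
\begin{enumerate}
\item (Mean escape time). How long does the particle stay inside?
\item (Escape location probabilities). Through which hole does it leave?
\end{enumerate}
The problem comes from cell biology \cite{HS}. It is also the basic model of an entropic barrier in molecular dynamics, where one wants to replace a long trajectory by a jump process with explicit rates.

The mathematical theory deals with a Brownian particle. However, Brownian motion approximates the Langevin dynamics of a particle with inertia only on scales larger than the distance over which the velocity persists. In the narrow escape limit, the holes become smaller than any fixed such distance. It is therefore unclear when the Brownian formulas apply, and what replaces them when they do not. This paper answers both questions at leading order.

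\subsection{The mathematical formulation}
Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded connected open set with outward normal $n$. Mass and temperature are set to $1$. For a friction $\gamma>0$, the process $Z_t=(X_t,V_t)$ solves
\begin{equation}\label{sde}
dX_t=V_t\,dt,\qquad dV_t=-\gamma V_t\,dt+\sqrt{2\gamma}\,dB_t
\end{equation}
in $\Omega$. At each collision with $\partial\Omega$, the velocity $v$ is replaced by $\mathcal Rv=v-2(v\cdot n)n$. The solution of \eqref{sde} in the whole space is called the \emph{free process}. Its persistence length and its diffusion coefficient both equal $1/\gamma$. For a Borel set $\Sigma\subset\partial\Omega$, the escape time is
$$\tau=\inf\{t>0: X_t\in\Sigma\}.$$

Our main example is a union $\Sigma=\Sigma_1\cup\dots\cup\Sigma_N$ of small windows. Fix distinct points $x^{(1)},\dots,x^{(N)}$ of $\partial\Omega$. For each $k$, fix a smooth local diffeomorphism $\Phi_k$ with $\Phi_k(0)=x^{(k)}$ and $D\Phi_k(0)$ orthogonal, which maps $\R^d_+=\{y_d>0\}$ to $\Omega$ and $\{y_d=0\}$ to $\partial\Omega$. Fix also a nonempty bounded Lipschitz open set $\omega_k\subset\R^{d-1}$. We set
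\begin{equation}\label{win}
\Sigma_k=\Phi_k(\e_k\omega_k\times\{0\}),\qquad \e=\max_k\e_k .
\end{equation}
By the Morse lemma, the windows $\partial\Omega\cap B(x^{(k)},\e_k)$ are of this form.

\subsection{Existing results and purpose of this work}

\subsubsection{Related literature on the narrow escape problem}
For Brownian motion, the mean escape time was computed formally in \cite{HS,SSHE,PWPK} and rigorously in \cite{CF,AKKL,NTT}. The escape location was studied from the quasi-stationary distribution, in the plane in \cite{LRS,CLNV} and in every dimension in \cite{CLNSV}. See \cite{Ca,CDN} for other geometries and for drifts. Our starting point is the work of Delande, Leli\`evre, Nectoux and Normand \cite{DLNN}, who obtain two-term expansions of both quantities in the plane for a deterministic initial position.

For the Langevin process we know of no rigorous asymptotic result on this problem. The closest work is that of Nayak et al.\ \cite{Na}, who simulate \eqref{sde} in planar cavities. They observe that at low friction the escape rate is proportional to the width of the window, as in Knudsen's law of effusion \cite{Kn}. At intermediate friction they propose to add the ballistic and the Brownian escape times. Similar interpolations are classical for reaction rates \cite{CK} and for the resistance of an orifice \cite{We}. Mean passage times of velocity jump processes are studied in \cite{DLH}.

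\subsubsection{Purpose of this work and strategy}
\begin{enumerate}
\item[(A)] Objectives. We look for the joint law of the escape time and the escape window, and for the mean escape time, uniformly in the friction. The initial position may be deterministic.
\item[(B)] Strategy. As in the resolvent approach to metastability \cite{LMS}, we show that the Laplace transforms of the escape event are almost constant in the starting point. The constant is then found by computing the flux through each window. Two tools are combined.
\begin{enumerate}
\item[(M1)] \emph{Moment identities.} We test the equation against $F(x)$ and $v\cdot\Psi(x)$. The choice of $\Psi$ in Lemma \ref{dec} is borrowed from $L^2$ hypocoercivity \cite{DMS,BCMT}. Matching $\Psi$ with $\nabla F$ to compute a flux is the idea of Prager and Synge \cite{PS}.
\item[(M2)] \emph{A Gaussian estimate for beams.} Particles issued from one point form a beam, which is thin when $\gamma$ is small. Lemma \ref{gauss} bounds it in the norm dual to the dissipation. This replaces all information on the billiard flow.
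\end{enumerate}
\item[(C)] Novelty. The generator is neither elliptic nor symmetric, and the walls are curved. We cover the ballistic, transitional and diffusive regimes, down to a friction threshold which is optimal for $d\ne3$ and optimal up to a logarithm for $d=3$.
\end{enumerate}

\subsection{Notation and main results}

\subsubsection{Basic notation}
Let $M$ be the standard Gaussian measure on $\R^d$, and also its density. Set $m=dx\,M(dv)$ on $\Omega\times\R^d$ and $\mu=m/|\Omega|$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the product and norm of $L^2(m)$, and $\bar u=\int u\,d\mu$. With $\sigma$ the surface measure and $|\Sigma|=\sigma(\Sigma)$, set
$$\Gamma^\pm=\{(x,v):x\in\partial\Omega,\ \pm v\cdot n>0\},\quad \Sigma^\pm=\Gamma^\pm\cap(\Sigma\times\R^d),\quad \nu=|v\cdot n|\,\sigma(dx)M(dv).$$
Thus $\nu(\Sigma^\pm)=|\Sigma|/\sqrt{2\pi}$.

For $K\ge1$, the class $\mathcal P_K$ of initial laws consists of the measures $\delta_x\otimes M$ with $\operatorname{dist}(x,\partial\Omega)\ge1/K$, and of the probability measures whose density with respect to $\mu$ has $L^2(\mu)$ norm at most $K$.

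Limits are taken along arbitrary sequences of parameters, whose index is omitted. The constants in $\lesssim$ and $\asymp$ may depend on the fixed geometric data and on fixed auxiliary parameters, but never on $\gamma$ or on the size of $\Sigma$.

\subsubsection{The kinetic capacity}
Let $d\ge3$, and let $\P^\alpha$ be the law of the free process with friction $\alpha$. Define
\begin{equation}\label{kcap}
\mathcal C_\omega(\alpha)=\int_\omega\int_{\R^d}(v_d)_+\;\P^\alpha_{(y,0),v}\big[X_t\notin\omega\times\{0\}\text{ for all }t>0\big]\,M(dv)\,dy .
\end{equation}
This is the equilibrium flux of the particles which leave $\omega$ on one side and never return. Let $\capa(\omega)$ be the infimum of $\int_{\R^d_+}|\nabla F|^2$ over the functions $F\in C_c^\infty(\R^d)$ equal to $1$ near $\overline\omega\times\{0\}$. The \emph{conductance} of the $k$-th window is
\begin{equation}\label{cond}
\Cc_k=\Big(\frac{\sqrt{2\pi}}{|\Sigma_k|}+\frac\gamma\pi|\ln\e_k|\Big)^{-1}\ \text{ if }d=2,\qquad
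\Cc_k=\e_k^{d-1}\,\mathcal C_{\omega_k}(\gamma\e_k)\ \text{ if }d\ge3,
\end{equation}
and $\Cc=\sum_k\Cc_k$. Finally, we set
$$
\begin{array}{c|ccc}
 & d=2 & d=3 & d\ge4\\ \hline
\gamma_*(\e) & \e & \e^2|\ln\e| & \e^2\\
\Lambda(\gamma),\ \gamma\le1 & \gamma^{-1} & \gamma^{-1}(1+|\ln\gamma|) & \gamma^{(1-d)/2}\\
\Lambda(\gamma),\ \gamma\ge1 & \gamma(1+\ln\gamma) & \gamma^2 & \gamma^{d-1}
\end{array}
$$

\subsubsection{Main results}

\begin{theorem}\label{T1}
Consider the windows \eqref{win} and fix $K\ge1$. Assume that $\e\to0$ and $\gamma/\gamma_*(\e)\to\infty$. Then, uniformly in the initial law in $\mathcal P_K$ and in $t\ge0$,
\begin{equation}\label{law}
\P[\tau>t,\ X_\tau\in\Sigma_k]=\frac{\Cc_k}{\Cc}\,e^{-\Cc t/|\Omega|}+o(1),\qquad 1\le k\le N,
\end{equation}
and
\begin{equation}\label{mean}
\E[\tau]=\frac{|\Omega|}{\Cc}\,(1+o(1)).
\end{equation}
For $d\ge3$ and each shape $\omega=\omega_k$, the function $\mathcal C_\omega$ is positive and continuous on $(0,\infty)$, and
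\begin{equation}\label{ends}
\lim_{\alpha\to0}\mathcal C_\omega(\alpha)=\frac{|\omega|}{\sqrt{2\pi}},\qquad \lim_{\alpha\to\infty}\alpha\,\mathcal C_\omega(\alpha)=\capa(\omega).
\end{equation}
\end{theorem}

Let us comment on this statement.
\begin{enumerate}
\item[\textbf{(r1)}] There is no upper bound on $\gamma$ and no relation between the $\e_k$. The windows may be in different regimes.
\item[\textbf{(r2)}] For $d=2$ and $N=1$, \eqref{mean} proves the addition rule proposed in \cite{Na}, at leading order and in every smooth domain.
\item[\textbf{(r3)}] For very large $\gamma$ and in the time unit $\gamma$, the formulas reduce to the leading terms of \cite[Theorems 1 and 2]{DLNN}. The lower order terms of \cite{DLNN} have no counterpart here, since we give no rate of convergence. The error in \eqref{law} is additive, so a window with $\Cc_k=o(\Cc)$ is only shown to have a vanishing probability.
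\end{enumerate}

In the ballistic regime no assumption on the windows is needed, and we obtain the law of the whole escape state.

\begin{theorem}\label{T2}
Let $\Sigma\subset\partial\Omega$ be any Borel set with $|\Sigma|>0$, and set $\kappa=|\Sigma|/(\sqrt{2\pi}\,|\Omega|)$. Fix $K\ge1$ and assume that $\Lambda(\gamma)|\Sigma|\to0$. Then, uniformly in the initial law in $\mathcal P_K$, in $t\ge0$ and in the Borel set $A\subset\Sigma^+$,
$$\P[\tau>t,\ Z_{\tau-}\in A]=\frac{\nu(A)}{\nu(\Sigma^+)}\,e^{-\kappa t}+o(1),\qquad \E[\tau]=\kappa^{-1}(1+o(1)).$$
\end{theorem}

Thus the escape point is uniform on $\Sigma$, and the escape velocity has a density proportional to $(v\cdot n)_+M(v)$. At fixed friction the only hypothesis is $|\Sigma|\to0$. The set $\Sigma$ may be fractal, or dense in $\partial\Omega$. This contrasts with Brownian motion, for which sets of arbitrarily small area can be hit in a bounded mean time.

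The lower bound on the friction in Theorem \ref{T1} cannot be removed.

\begin{proposition}\label{sharp}
Consider the windows \eqref{win} with $\e\to0$.
\begin{enumerate}[(i)]
\item If $\gamma=O(\e^{d-1})$, then \eqref{law} fails for some initial law with bounded density, in every domain.
\item Let $N=1$ and $0\in\omega_1$. Suppose that an open cone of rays enters $\Omega$ transversally at $x^{(1)}$, and that these rays first meet $\partial\Omega$ on a piece of a sphere centred at $x^{(1)}$. If $\gamma=O(\e^2)$, then \eqref{law} fails for the initial law $\mu$.
\end{enumerate}
\end{proposition}

In the plane, the condition $\gamma/\e\to\infty$ is therefore necessary and sufficient in every domain. For $d\ge4$, the condition $\gamma/\e^2\to\infty$ is the best one valid in all domains. For $d=3$ a logarithmic gap remains.

\subsection{Ballistic, intermediate and diffusive regimes}

\begin{corollary}\label{cor}
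Let $d=2$, and suppose that $|\Sigma_k|/\e\to l_k\in(0,\infty)$ for each $k$. Assume that $\e\to0$, $\gamma/\e\to\infty$ and $\gamma\e|\ln\e|\to\beta\in[0,\infty]$. Then $\P[X_\tau\in\Sigma_k]\to p_k$ uniformly in $\mathcal P_K$, where $p_k$ is proportional to $(\sqrt{2\pi}/l_k+\beta/\pi)^{-1}$ if $\beta<\infty$, and $p_k=1/N$ if $\beta=\infty$.
\end{corollary}

For instance, take two windows, one twice as long as the other. A Brownian particle chooses each with limiting probability $1/2$ \cite{DLNN}. At any fixed friction, however large, the limiting probabilities are $2/3$ and $1/3$.

\subsection{The disk and the ball}
For the unit disk with one window, \eqref{mean} reads $\E[\tau]\sim\pi\sqrt{2\pi}/|\Sigma|+\gamma|\ln\e|$. For a ball in $\R^3$ with a circular window of radius $\e$, one has $\capa(\omega)=4$. Then $\E[\tau]\sim\sqrt{2/\pi}\,|\Omega|/\e^2$ if $\e^2|\ln\e|\ll\gamma\ll1/\e$, and $\E[\tau]\sim\gamma|\Omega|/(4\e)$ if $\gamma\gg1/\e$. The latter is Rayleigh's formula \cite{SSHE}.

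\subsection{Organization of the paper}
Section \ref{S2} derives the identities satisfied by the Laplace transforms of the escape event. Section \ref{S3} shows that these functions are almost constant. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and Proposition \ref{sharp} and Corollary \ref{cor} in Section \ref{S5}.

\section{The Feynman--Kac formula}\label{S2}

In Sections \ref{S2} and \ref{S3}, $\Sigma$ is any Borel subset of $\partial\Omega$.

\subsection{The reflected process}
Without the drift $-\gamma V$, Bossy and Jabir \cite[Theorem 2.1 and its proof]{BJ} show the following in a bounded $C^3$ domain. From every point of $(\Omega\times\R^d)\cup\Gamma^-$ there is a pathwise unique reflected process, whose collisions are almost surely transversal and do not accumulate. Reflections preserve $|V|$, which therefore does not explode, with or without the drift. By Girsanov's theorem the same properties hold for \eqref{sde}. The process is built from one collision to the next, so it is strong Markov and adapted to the filtration of $Z_0$ and $B$. We take it right-continuous, and we let it be reflected on $\Sigma$ too. Its generator in the interior is
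$$L=v\cdot\nabla_x+\gamma(\Delta_v-v\cdot\nabla_v).$$

\begin{lemma}\label{stat}
The measure $\mu$ is invariant. Under $\P_\mu$, the pairs $(t,Z_t)$ at collision times have intensity $|\Omega|^{-1}dt\,\nu$ on $(0,\infty)\times\Gamma^-$. Consequently, for $f\ge0$,
\begin{equation}\label{last}
|\Omega|\,\E_\mu[f(Z_t);\tau\le t]=\int_0^t\int_{\Sigma^-}\E_z[f(Z_{t'});\tau>t']\,\nu(dz)\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be a measure on $(0,\infty)\times\Gamma^-$. Launch particles according to $m$ at time $0$ and with intensity $\xi$ afterwards, and kill them at their first collision. Denote by $m_t(\xi)$ their distribution at time $t$ and by $e(\xi)$ the intensity of killing. Both increase with $\xi$.

The free process leaves $dx\,M(dv)$ invariant on $\R^{2d}$. Start it from this measure and apply the area formula to the map $(t,y)\mapsto y-\int_0^tV$ on $(0,\infty)\times\partial\Omega$. This shows that its crossings of $\partial\Omega$ have intensity $dt\,\nu$ on each of $\Gamma^\pm$. Cutting the trajectories at these crossings gives $m_t(\xi_*)=m$ and $\mathcal Re(\xi_*)=\xi_*$ for $\xi_*=dt\,\nu|_{\Gamma^-}$.

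For the reflected process started from $m$, the intensity $\xi_j$ of the first $j$ collisions satisfies $\xi_0=0$ and $\xi_{j+1}=\mathcal Re(\xi_j)$. By induction $\xi_j\le\xi_*$. Hence its distribution at time $t$ is $m_t(\xi_\infty)\le m$, and equality holds because the masses agree. Every particle lives for a positive time, so this forces $\xi_\infty=\xi_*$. Finally, \eqref{last} follows by decomposing at the last collision with $\Sigma$ before $t$.
\end{proof}

\subsection{Integration by parts formulas}
Let $\lambda>0$. Let $f$ be bounded and smooth in $\Omega\times\R^d$, and let $b:\Sigma^+\to[0,1]$ be Borel. We call
$$u(z)=\E_z\Big[\int_0^\tau e^{-\lambda t}f(Z_t)\,dt+e^{-\lambda\tau}b(Z_{\tau-})\Big]$$
a \emph{solution} with \emph{source} $s=f-\lambda u$ and boundary datum $b$. It is bounded. By the Markov property and H\"ormander's theorem, it is smooth in $\Omega\times\R^d$ and $Lu=-s$ there. We extend $b$ to $\Sigma^-$ by $b(x,v)=b(x,\mathcal Rv)$, and we set $q=b-u$ on $\Sigma^-$.

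\begin{proposition}\label{ipp}
Every solution satisfies
\begin{equation}\label{energy}
\mathcal E:=\gamma\|\nabla_vu\|^2+\frac12\int_{\Sigma^-}q^2\,d\nu=\la u,s\ra+\int_{\Sigma^-}bq\,d\nu .
\end{equation}
Let $\varphi$ be smooth on $\overline\Omega\times\R^d$, with derivatives of polynomial growth, and such that $\varphi(x,\mathcal Rv)=\varphi(x,v)$ for $x\in\partial\Omega\setminus\Sigma$. Then
\begin{equation}\label{weak}
\la u,v\cdot\nabla_x\varphi\ra+\gamma\la\nabla_vu,\nabla_v\varphi\ra-\la s,\varphi\ra=\int_{\Sigma^+}b\varphi\,d\nu-\int_{\Sigma^-}u\varphi\,d\nu .
\end{equation}
\end{proposition}

\begin{proof}
Work under $\P_\mu$, and let $\tau_1<\tau_2<\cdots$ be the times of collision with $\Sigma$. By the strong Markov property,
$$\mathcal M_t=u(Z_t)-u(Z_0)+\int_0^ts(Z_{t'})\,dt'+\sum_{\tau_j\le t}\big(b(Z_{\tau_j-})-u(Z_{\tau_j})\big)$$
satisfies the martingale identity at bounded stopping times. It is optional, hence indistinguishable from a martingale of the Brownian filtration, which is continuous. So $u(Z_t)$ is a semimartingale which jumps only at the times $\tau_j$, from $b(Z_{\tau_j-})$ to $u(Z_{\tau_j})$. It\^o's formula between collisions gives $d\mathcal M=\sqrt{2\gamma}\,\nabla_vu\cdot dB$.

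Apply It\^o's formula to $u(Z_t)^2$. Since $u$ is bounded and the number of jumps is integrable, localization shows that $\mathcal M$ is square integrable. Taking expectations with Lemma \ref{stat} gives
$$0=-2\la u,s\ra+2\gamma\|\nabla_vu\|^2+\int_{\Sigma^-}(u^2-b^2)\,d\nu,$$
which is \eqref{energy}. The product $u(Z_t)\varphi(Z_t)$ also jumps only at the times $\tau_j$. The same argument gives
$$0=\la u,L\varphi\ra-\la s,\varphi\ra+2\gamma\la\nabla_vu,\nabla_v\varphi\ra+\int_{\Sigma^-}u\varphi\,d\nu-\int_{\Sigma^+}b\varphi\,d\nu .$$
A Gaussian integration by parts in $v$ yields \eqref{weak}.
\end{proof}

We introduce
$$\D^2=\mathcal E+(\gamma+\gamma^{-1})\|s\|^2,\qquad \rho(x)=\int u\,dM,\qquad j(x)=\int vu\,dM=\int\nabla_vu\,dM .$$
By Jensen's inequality and the Gaussian Poincar\'e inequality, $\|j\|$ and $\|u-\rho\|$ are at most $\|\nabla_vu\|\le\gamma^{-1/2}\D$. Taking $\varphi=F(x)$ in \eqref{weak} gives
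\begin{equation}\label{W0}
\int_{\Sigma^-}qF\,d\nu=\int_\Omega j\cdot\nabla F-\la s,F\ra,
\end{equation}
and this extends to Lipschitz functions $F$.

Next take $\varphi=v\cdot\Psi(x)$, where $\Psi\cdot n=0$ on $\partial\Omega\setminus\Sigma$. Then
$$\la u,v\cdot\nabla_x\varphi\ra=\int_\Omega\rho\dv\Psi+\la u-\rho,\,v\cdot\nabla_x\varphi\ra .$$
The right-hand side of \eqref{weak} equals $\int_\Sigma\hat b\,\Psi\cdot n\,d\sigma+\int_{\Sigma^-}q\,v\cdot\Psi\,d\nu$, where $\hat b=\int b\,(v\cdot n)^2dM$. Therefore
\begin{equation}\label{W1}
\Big|\gamma\int_\Omega j\cdot\Psi+\int_\Omega\rho\dv\Psi-\int_\Sigma\hat b\,\Psi\cdot n\,d\sigma\Big|\lesssim\D\big(\gamma^{-1/2}\|\nabla\Psi\|+\|\Psi\|_{L^2(\Sigma)}\big)+\|s\|\,\|\Psi\| .
\end{equation}
Note that $\hat b=b$ when $b$ does not depend on $v$.

\section{Leveling results}\label{S3}

Set $\vartheta(\gamma)=(\gamma\Lambda(\gamma))^{1/2}$ for $\gamma\le1$ and $\vartheta(\gamma)=\gamma$ for $\gamma\ge1$. Set also $\Theta=\vartheta(\gamma)^2/\gamma$, so that
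$$\max(\gamma,\gamma^{-1})\le\Theta\le\Lambda(\gamma).$$

\subsection{A decomposition of the solutions}

\begin{lemma}\label{dec}
Every solution can be written $u=g(x)+w(x,v)$, with $g\in H^1(\Omega)$, $\bar g=\bar u$ and
$$\gamma^{-1}\|\nabla g\|^2+\gamma\|w\|^2\lesssim\D^2 .$$
In particular, $\|u-\bar u\|^2\lesssim\Theta\D^2$.
\end{lemma}

\begin{proof}
Let $g$ solve $g-\gamma^{-2}\Delta g=\rho$ with $\partial_ng=0$, and set
$$Y^2=\|\nabla g\|^2+\gamma^{-2}\|\Delta g\|^2=-\int_\Omega\rho\,\Delta g .$$
The field $\Psi=\nabla g$ is tangent to $\partial\Omega$. It is an $H^1$ limit of smooth tangent fields, so \eqref{W1} applies to it. Elliptic regularity gives $\|\Psi\|_{H^1}\lesssim\|\Delta g\|\le\gamma Y$. The trace inequality gives $\|\Psi\|_{L^2(\partial\Omega)}^2\lesssim\|\Psi\|\,\|\Psi\|_{H^1}\lesssim\gamma Y^2$. Also $\gamma\|j\|+\|s\|\le2\gamma^{1/2}\D$. Hence \eqref{W1} yields $Y^2\lesssim\gamma^{1/2}\D Y$. It remains to note that $w=(u-\rho)-\gamma^{-2}\Delta g$.
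\end{proof}

\subsection{A Gaussian estimate}
Let $N_d(y;\varsigma)$ be the centred Gaussian density on $\R^d$ with covariance $\varsigma I$. Consider the free process with $X_0=0$ and $V_0\sim M$. Then $V_t\sim M$. Each coordinate satisfies $\operatorname{Cov}(X_t,V_t)=\beta_t$ and $\operatorname{Var}X_t=\varsigma_t$, where
$$\beta_t=\frac{1-e^{-\gamma t}}\gamma,\qquad \varsigma_t=2\int_0^t\beta_{t'}\,dt'\asymp\min(t^2,t/\gamma).$$
Given $V_t=v$, the density of $X_t$ is
$$p_t(y,v)=N_d(y-\beta_tv;\hat\varsigma_t),\qquad \hat\varsigma_t=\varsigma_t-\beta_t^2\asymp\min(\gamma t^3,t/\gamma).$$
We set $T_\gamma=\max(1,\gamma)$. Note that $\varsigma_t\asymp1$ for $t\in[T_\gamma/2,T_\gamma]$.

\begin{lemma}\label{gauss}
Fix $r\in(0,1)$. If $F(y,v)$ vanishes for $|y|>1/r$, then
$$\int_0^{T_\gamma}\E\big[(1+|V_t|)\,|F(Z_t)|\,;\ |X_t|\ge r\text{ or }t\ge T_\gamma/2\big]\,dt\lesssim\vartheta(\gamma)\big(\|F\|+\|\nabla_vF\|\big),$$
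where the norms are those of $L^2(dy\,M(dv))$.
\end{lemma}

\begin{proof}
We use the standard bound $\||v|F\|\lesssim\|F\|+\|\nabla_vF\|$.

\emph{The case $\gamma\ge1$.} A Gaussian integration gives $\int p_t^2\,dM\lesssim\hat\varsigma_t^{-d/2}N_d(y;\varsigma_t)$. For $t\le\gamma$ we have $\varsigma_t\lesssim1$ and $\hat\varsigma_t\gtrsim\varsigma_t^{3/2}$. Hence the $L^2$ norm of $p_t$ over $\{|y|\ge r\}$ is bounded. For $t\ge\gamma/2$, so is its norm over the whole space. By the Cauchy--Schwarz inequality the integrand is $\lesssim\|F\|+\|\nabla_vF\|$, and the time interval has length $\gamma$.

\emph{The case $\gamma\le1$.} Now $t\le1$, $\beta_t\asymp t$, $\beta_t\le t$, $\beta_t'\ge1/e$ and $\hat\varsigma_t\asymp\gamma t^3$. Set $\tilde F=|F|M^{1/2}$. Its norm in $L^2(dy;H^1(\R^d))$ is $\lesssim\|F\|+\|\nabla_vF\|$. Fix $y$, let $R=|y|$, and split $v=(\xi,v')$ into components parallel and orthogonal to $y$. Then $(1+|v|)M^{1/2}\lesssim e^{-\xi^2/8}$ and
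$$p_t=N_1(R-\beta_t\xi;\hat\varsigma_t)\;\beta_t^{1-d}\,N_{d-1}(v';\hat\varsigma_t/\beta_t^2).$$
By Plancherel's theorem, for $\varsigma\le1$,
$$\|N_{d-1}(\cdot\,;\varsigma)\|_{H^{-1}}^2\asymp\int_{\R^{d-1}}\frac{e^{-\varsigma|\eta|^2}}{1+|\eta|^2}\,d\eta\lesssim\vartheta(\varsigma)^2 .$$
Moreover $\hat\varsigma_t/\beta_t^2\asymp\gamma t$ and $\vartheta(\gamma t)\lesssim\vartheta(\gamma)t^{-d}$. Integrating first in $v'$, we bound the left-hand side of the lemma by a constant times
$$\vartheta(\gamma)\int_{|y|\le1/r}\int_\R\|\tilde F(y,\xi,\cdot)\|_{H^1(\R^{d-1})}\,H(R,\xi)\,d\xi\,dy,$$
where
$$H(R,\xi)=e^{-\xi^2/8}\int_0^1t^{-2d}N_1(R-\beta_t\xi;\hat\varsigma_t)\,\one_{\{R\ge r\text{ or }t\ge1/2\}}\,dt .$$
It suffices to bound $H$ in $L^2(dy\,d\xi)$. For $t_0\in(0,1]$ we claim that
$$\int_{t_0}^1N_1(R-\beta_t\xi;\hat\varsigma_t)\,dt\lesssim\frac{t_0^{-3/2}}{R+|\xi|}.$$
If $|\xi|\le R/2$, this follows from $N_1(x;\varsigma)\le1/|x|$. Otherwise, use $N_1(x;\hat\varsigma_t)\lesssim t_0^{-3/2}N_1(x;C\gamma)$ and change variables to $\beta_t\xi$.

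If $R<r$, take $t_0=1/2$. If $R\ge r$, take $t_0=r/(2+2|\xi|)$. For $t\le t_0$ we then have $|R-\beta_t\xi|\ge r/2$ and $\hat\varsigma_t\lesssim t^3$, so the integrand defining $H$ is bounded there. In both cases $H\lesssim e^{-\xi^2/16}/(R+|\xi|)$. Thus $\int H^2d\xi\lesssim1/|y|$, which is locally integrable since $d\ge2$.
\end{proof}

\subsection{Leveling in the interior and on the boundary}

\begin{lemma}\label{int}
If $\operatorname{dist}(x,\partial\Omega)\ge1/K$, every solution satisfies
$$|\rho(x)-\bar u|\lesssim\Theta^{1/2}\D+T_\gamma\|s\|_\infty .$$
\end{lemma}

\begin{proof}
Take $x$ as the origin and $r=1/(3K)$. Let $\chi$ be a smooth cutoff equal to $1$ on $B(0,r)$ and supported in $B(0,2r)$. Let $\zeta(t)$ equal $1$ on $[0,T_\gamma/2]$ and decrease linearly to $0$ at $T_\gamma$. Dynkin's formula for the free process started from $\delta_0\otimes M$ gives
$$\rho(0)-\bar u=\int_0^{T_\gamma}\E\big[\zeta\chi s-(\zeta'\chi+\zeta\,V_t\cdot\nabla\chi)(u-\bar u)\big]\,dt,$$
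where the functions are evaluated at $Z_t$. The first term is at most $T_\gamma\|s\|_\infty$. In the second, write $u-\bar u=(u-\rho)+(\rho-\bar u)$. By Lemma \ref{gauss}, $u-\rho$ contributes $O(\vartheta(\gamma)\|\nabla_vu\|)=O(\Theta^{1/2}\D)$.

For $\rho-\bar u$, note that the density of $X_t$ is bounded when $\zeta'\ne0$. Moreover $\E[V_t\,|\,X_t=y]=\beta_ty/\varsigma_t$, and
$$\int_0^\infty N_d(y;\varsigma_t)\frac{\beta_t|y|}{\varsigma_t}\,dt=\frac{|y|}2\int_0^\infty N_d(y;\varsigma)\frac{d\varsigma}\varsigma\lesssim|y|^{1-d},$$
which is bounded on the support of $\nabla\chi$. So $\rho-\bar u$ contributes $O(\|\rho-\bar u\|)$, and Lemma \ref{dec} concludes.
\end{proof}

Set $\ell=\min(1,1/\gamma)$. For $x_0\in\partial\Omega$, let $a(x_0)$ be the mean of $\rho$ over $\Omega\cap B(x_0,\ell)$. Define
$$\Lambda_0=\frac{\vartheta(\gamma\ell)^2}{\gamma\ell^d}.$$
Then $\Lambda_0=\Lambda(\gamma)$, except that $\Lambda_0=\gamma$ when $d=2$ and $\gamma\ge1$.

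\begin{lemma}\label{beam}
For fixed $R\ge1$, every solution satisfies, uniformly in $x_0\in\partial\Omega$,
\begin{equation}\label{loc}
\big\|(u-a(x_0))\one_{B(x_0,R\ell)}\big\|^2\lesssim\D^2/\gamma,\qquad |a(x_0)-\bar u|^2\lesssim\Lambda(\gamma)\D^2 .
\end{equation}
Moreover, along any sequence of solutions with $|u|\le1$, $\|s\|_\infty\to0$ and $\Lambda_0\D^2\to0$,
\begin{equation}\label{bdry}
\sup_{x_0\in\partial\Omega}\int_{v\cdot n<0}|u(x_0,v)-a(x_0)|\,|v\cdot n|\,M(dv)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Use Lemma \ref{dec} and extend $g-\bar u$ to $H^1(\R^d)$. Since $\gamma\ell\le1$, we have $\ell^2\|\nabla g\|^2+\|w\|^2\lesssim\D^2/\gamma$. The Poincar\'e inequality on $B(x_0,R\ell)$ gives the first bound. Chaining it over dyadic radii from $\ell$ to $1$ gives $|a(x_0)-\bar u|^2\lesssim\D^2/(\gamma\ell^d)$, with an extra factor $1+|\ln\ell|$ if $d=2$. This implies the second bound.

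To prove \eqref{bdry}, take $x_0$ as the origin and divide lengths and times by $\ell$. The friction becomes $\gamma\ell\le1$. The rescaled domain contains a ball tangent at $0$, whose radius is bounded below. Fix $\eta\in(0,1)$ and keep only the velocities with $|v|\le1/\eta$ and $-v\cdot n\ge\eta$. The others contribute $O(\eta)$ to \eqref{bdry}.

Choose $T=T(\eta)\le1$ so small that, for the free process, the event $G=\{\sup_{t\le T}|V_t-v|\le\eta/2\}$ has probability at least $1-\eta$. On $G$ we have $-X_t\cdot n\ge\eta t/2$ and $|X_t|\le2t/\eta$. After decreasing $T$, the path therefore stays in the tangent ball during $(0,T]$, and it coincides with the reflected path. By the Markov property, for $t\le T$,
$$|u(x_0,v)-a(x_0)|\le\E_{0,v}\big[|u(Z_t)-a(x_0)|;G\big]+2\eta+\|s\|_\infty .$$
Average over $t\in[T/2,T]$ and integrate in $v$, using $|v\cdot n|\le1/\eta$. Apply Lemma \ref{gauss} with friction $\gamma\ell$ to the restriction of $u-a(x_0)$ to the points of the domain with $|y|\le2/\eta$. This is possible because $|X_t|\ge\eta T/4$ on $G$. By \eqref{loc}, the expectation contributes at most
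$$C_\eta\,\vartheta(\gamma\ell)\,\ell^{-d/2}\gamma^{-1/2}\D=C_\eta(\Lambda_0\D^2)^{1/2}\to0 .$$
Finally let $\eta\to0$.
\end{proof}

\subsection{From the Laplace transforms to the escape event}

\begin{proposition}\label{transfer}
Consider a sequence of sets $\Sigma$, frictions $\gamma$, numbers $\kappa>0$ with $\Theta\kappa\to0$, Borel sets $A\subset\Sigma^+$ and weights $\theta\in[0,1]$. Suppose that for each fixed $p>0$ the solution $u(z)=\E_z[e^{-p\kappa\tau}\one_A(Z_{\tau-})]$ satisfies
\begin{equation}\label{hyp}
\D^2\lesssim\kappa,\qquad \bar u=\frac\theta{1+p}+o(1).
\end{equation}
Suppose that the same holds with $(\Sigma^+,1)$ in place of $(A,\theta)$. Then, uniformly in $\mathcal P_K$ and in $t\ge0$,
$$\P[\tau>t,\ Z_{\tau-}\in A]=\theta e^{-\kappa t}+o(1),\qquad \kappa\,\E[\tau]\to1 .$$
\end{proposition}

\begin{proof}
Here $|s|\le p\kappa$. By Lemmas \ref{dec} and \ref{int}, the integral of $u$ against any law in $\mathcal P_K$ is $\theta/(1+p)+o(1)$. Along subsequences where $\theta$ converges, the first assertion follows from the continuity theorem for Laplace transforms. The case $A=\Sigma^+$ provides the tightness of $\kappa\tau$.

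We turn to the mean. Let $\mathsf e$ be an independent exponential time of rate $\kappa$. For $f$ bounded and smooth, set $Qf(z)=\E_z[f(Z_{\mathsf e});\tau>\mathsf e]$. This is a solution with $b=0$ and $s=\kappa(f-Qf)$. By invariance of $\mu$ we have $\|Qf\|\le\|f\|$, so \eqref{energy} gives $\D^2\lesssim\kappa\|f\|^2$. By Lemma \ref{dec}, $\|Qf-\overline{Qf}\|=o(1)\|f\|$ uniformly in $f$. On the other hand,
$$|\overline{Qf}|^2\le\|f\|_{L^2(\mu)}^2\,\P_\mu[\tau>\mathsf e]=\big(\tfrac12+o(1)\big)\|f\|^2_{L^2(\mu)} .$$
Hence eventually $\|Qf\|\le\frac34\|f\|$ for all such $f$. Now $Q^i1(z)$ is the probability that a Poisson process of rate $\kappa$ has at least $i$ points before $\tau$. Therefore
$$\E_z[(\kappa\tau)^2]=2\sum_{i\ge2}(i-1)\,Q^i1(z)$$
is bounded in $L^2(\mu)$. So $\kappa\tau$ is uniformly integrable, and $\kappa\E[\tau]\to1$, for the laws of $\mathcal P_K$ which have a density.

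For $\delta_x\otimes M$, consider the solution $u_\lambda(z)=\kappa\,\E_z\int_0^\tau e^{-\lambda t}dt$. It satisfies $0\le s\le\kappa$ and $\mathcal E=\la u_\lambda,s\ra\le\kappa^2|\Omega|\,\E_\mu[\tau]\lesssim\kappa$, uniformly in $\lambda$. Apply Lemma \ref{int} and let $\lambda\downarrow0$. This gives $\kappa\E_{\delta_x\otimes M}[\tau]=\kappa\E_\mu[\tau]+o(1)$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S4}

\subsection{Proof of Theorem \ref{T2}}
Take any sequence of sets $A$, and let $u$ be as in Proposition \ref{transfer}. We have $\Theta\kappa\le\Lambda(\gamma)\kappa\to0$. Since $s=-p\kappa u$, \eqref{energy} gives $\mathcal E\le\nu(\Sigma^-)$, so $\D^2\lesssim\kappa$. By Lemma \ref{beam}, $\int_{\Sigma^-}u\,d\nu=\nu(\Sigma^-)(\bar u+o(1))$. Then \eqref{W0} with $F=1$ reads
$$p\kappa|\Omega|\bar u=\nu(A)-\nu(\Sigma^-)(\bar u+o(1)).$$
As $\kappa|\Omega|=\nu(\Sigma^\pm)$, this is \eqref{hyp} with $\theta=\nu(A)/\nu(\Sigma^+)$. Proposition \ref{transfer} completes the proof. \qed

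\subsection{The flux through a window}
From now on the windows are given by \eqref{win}, with $\e\to0$ and $\gamma/\gamma_*(\e)\to\infty$. Set
$$c_k=\Cc_k\ \text{ if }d=2,\qquad c_k=\frac{\e_k^{d-1}}{1+\gamma\e_k}\ \text{ if }d\ge3,\qquad c=\sum_kc_k .$$
We have
\begin{equation}\label{small}
\Theta c\to0 .
\end{equation}
Indeed, for $\gamma\ge1$, $\gamma c_k$ is at most $\pi/|\ln\e_k|$ if $d=2$ and $\e_k^{d-2}$ if $d\ge3$. For $\gamma\le1$, we have $\Theta c\lesssim\Lambda(\gamma)\e^{d-1}$, which tends to $0$ by the assumption on $\gamma$.

\begin{proposition}\label{flux}
Consider solutions with $|u|\le1$, $|s|\lesssim c$, and $b$ equal to a constant $b_k$ on each $\Sigma_k^+$. Then $\D^2\lesssim c$ and
$$J_k:=\int_{\Sigma_k^-}q\,d\nu=\Cc_k(b_k-\bar u)+o(c).$$
Moreover $\Cc_k\asymp c_k$, and the assertions of Theorem \ref{T1} on $\mathcal C_\omega$ hold.
\end{proposition}

The proof occupies Sections \ref{apriori} to \ref{high}. We pass to subsequences freely.

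\subsubsection{A priori bounds}\label{apriori}
The Cauchy--Schwarz inequality gives $|J_k|\lesssim|\Sigma_k|^{1/2}\D$. Next, let $F$ be a standard cutoff, equal to $1$ on $\Sigma_k$ and supported away from the other windows. It can be chosen with $\|F\|_{H^1}^2\lesssim1/|\ln\e_k|$ if $d=2$ and $\|F\|_{H^1}^2\lesssim\e_k^{d-2}$ if $d\ge3$. By \eqref{W0}, $|J_k|\lesssim\gamma^{-1/2}\|F\|_{H^1}\D$. The two bounds together give
\begin{equation}\label{Jb}
|J_k|\lesssim c_k^{1/2}\D .
\end{equation}
By \eqref{energy} and \eqref{small}, $\D^2\lesssim c+c^{1/2}\D$. Hence $\D^2\lesssim c$.

We shall transport functions $\hat F$ and fields $\hat\Psi$ from $\R^d_+$ to $\Omega$ by
\begin{equation}\label{piola}
F\circ\Phi_k=\hat F,\qquad \Psi\circ\Phi_k=\frac{D\Phi_k\,\hat\Psi}{|\det D\Phi_k|}.
\end{equation}
The second rule preserves the measures $\dv\Psi\,dx$ and $\Psi\cdot n\,d\sigma$. Since $D\Phi_k(0)$ is orthogonal,
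$$|\nabla F-\Psi|\circ\Phi_k\le|\nabla\hat F-\hat\Psi|+O\big(|y|\,(|\nabla\hat F|+|\hat\Psi|)\big).$$

\subsubsection{The planar case}
If $\gamma$ is bounded, then $\Lambda(\gamma)\D^2\to0$ by \eqref{small}. Lemma \ref{beam} gives $J_k=\nu(\Sigma_k^-)(b_k-\bar u+o(1))$, and $\Cc_k\sim\nu(\Sigma_k^-)$. So we may assume that $\gamma\to\infty$ and that one of the following cases occurs.
\begin{enumerate}
\item[(a)] $\gamma\e_k\to0$. Set $h=1/\gamma$. Let $\psi$ be a smooth, radial, compactly supported probability density on $\R^2_+$. Let $U$ be the radial solution of $-\Delta U=\psi$ which is smooth at $0$.
\item[(b)] $\gamma\e_k\gtrsim1$. Set $h=\e_k$. Let $\psi\in C_c^\infty(\omega_k)$ be a probability density, and let $U(y)=-\frac1\pi\int\ln|y-(y',0)|\,\psi(y')\,dy'$. Then $U$ is harmonic in $\R^2_+$, with outward normal derivative $\psi$.
\end{enumerate}
In both cases $h\to0$, $\e_k\lesssim h$ and $\gamma h\gtrsim1$. The function $U$ is smooth up to the boundary. At infinity, $\nabla U=-y/(\pi|y|^2)+O(|y|^{-2})$ and $\nabla^2U=O(|y|^{-2})$.

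Fix $R$ with $\e_k\omega_k\subset(-Rh,Rh)$, and a radial cutoff $\chi$ with small support, equal to $1$ near $0$. Transport
$$\hat F=\frac{\chi}\pi\ln\frac1{\max(|y|,Rh)},\qquad \hat\Psi=\chi\,h^{-1}(\nabla U)(y/h)$$
by \eqref{piola}. Then $F$ is constant on $\Sigma_k$, $\Psi\cdot n=0$ outside $\Sigma_k$, and
$$\|\nabla F-\Psi\|+\|F\|\lesssim1,\quad \|\Psi\|^2\lesssim|\ln h|,\quad \|\nabla\Psi\|\lesssim h^{-1}\lesssim\gamma,\quad \|\Psi\|^2_{L^2(\Sigma)}\lesssim\e_kh^{-2}\lesssim\gamma .$$
Recall that $\gamma|J_k|+\gamma\D^2+\gamma\|s\|\lesssim\gamma c\to0$. In particular $\|s\|\,\|\Psi\|\lesssim\gamma c\,h|\ln h|^{1/2}\to0$. Using first \eqref{W0} and then \eqref{W1}, we obtain
\begin{equation}\label{far}
\frac\gamma\pi|\ln h|\,J_k=\gamma\int_\Omega j\cdot\Psi+o(1)=b_k\int_{\Sigma_k}\Psi\cdot n\,d\sigma-\int_\Omega\rho\dv\Psi+o(1).
\end{equation}
The term containing $\nabla\chi$ contributes to $\dv\Psi$ a uniformly bounded function of integral $1$. By Lemma \ref{dec}, its integral against $\rho$ is $\bar u+o(1)$.

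In case (b), this is all of $\dv\Psi$, and $\int_{\Sigma_k}\Psi\cdot n\,d\sigma=1$. So the right-hand side of \eqref{far} is $b_k-\bar u+o(1)$. Moreover $|J_k|/|\Sigma_k|\lesssim\gamma|J_k|\to0$. Hence $J_k/\Cc_k=b_k-\bar u+o(1)$.

In case (a), $\Psi\cdot n=0$ and $h=\ell$. The rest of $\dv\Psi$ is $-\psi_\ell$, where $\psi_\ell\lesssim\ell^{-2}$ is a probability density supported within $O(\ell)$ of $x^{(k)}$. Set $a=\int\rho\,\psi_\ell$. By \eqref{loc}, $a(x_0)=a+o(1)$ uniformly for $x_0\in\Sigma_k$. Since $\Lambda_0\D^2=\gamma\D^2\to0$, \eqref{bdry} and \eqref{far} give
$$\frac{\sqrt{2\pi}}{|\Sigma_k|}\,J_k=b_k-a+o(1),\qquad \frac\gamma\pi(\ln\gamma)\,J_k=a-\bar u+o(1).$$
Add these relations and note that $\gamma\big|\ln(\gamma\e_k)\big|=o(1/\e_k)$. Again $J_k/\Cc_k=b_k-\bar u+o(1)$. This proves Proposition \ref{flux} for $d=2$.

\subsubsection{The case $d\ge3$}\label{high}
Write $h=\e_k$, $\omega=\omega_k$ and $2^*=2d/(d-2)$. Define
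$$\mathfrak c(0)=\frac{|\omega|}{\sqrt{2\pi}},\qquad \mathfrak c(\alpha)=(1+\alpha)\,\mathcal C_\omega(\alpha)\ \ (0<\alpha<\infty),\qquad \mathfrak c(\infty)=\capa(\omega).$$
We first prove that if $\gamma h\to\alpha\in[0,\infty]$, then
\begin{equation}\label{claim}
J_k=\mathfrak c(\alpha)\,c_k\,(b_k-\bar u)+o(c).
\end{equation}
If $c_k/c\to0$, this follows from \eqref{Jb}. So we assume that $c\asymp c_k$.

\medskip\noindent\emph{Step 1: $\alpha=0$.} For $\gamma\ge1$ we have $\Lambda(\gamma)\D^2\lesssim(\gamma h)^{d-1}\to0$. For $\gamma\le1$, $\Lambda(\gamma)\D^2\to0$ by \eqref{small}. Lemma \ref{beam} gives $J_k=\nu(\Sigma_k^-)(b_k-\bar u+o(1))$, which is \eqref{claim}.

\medskip\noindent\emph{Step 2: $0<\alpha<\infty$.} Here $c\asymp h^{d-1}$ and $\gamma\asymp1/h$. Fix $T\ge1$. For $z\in\Sigma_k^-$ and $t\in[T,2T]$, the Markov property gives
\begin{equation}\label{markov}
q(z)=(b_k-\bar u)\,\P_z[\tau>ht]-\E_z[(u-\bar u)(Z_{ht});\tau>ht]+O\big(\P_z[\tau\le ht,X_\tau\notin\Sigma_k]\big)+o(1).
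\end{equation}
We integrate this against $\nu$ and average over $t$.

By \eqref{last}, the measure $\int_{hT}^{2hT}\int_{\Sigma_k^-}\P_z[Z_t\in\cdot\,,\tau>t]\,\nu(dz)\,dt$ has a density $G\le1$ with respect to $m$. Its mass is $\lesssim Th^d$. Lemma \ref{dec} and the Sobolev inequality give $\|g-\bar u\|_{L^{2^*}}\lesssim h^{d/2^*}$ and $\|w\|\lesssim h^{d/2}$. By H\"older's inequality, the second term of \eqref{markov} contributes at most
$$\frac{\la|u-\bar u|,G\ra}{hT}\lesssim\frac{h^{d/2^*}(Th^d)^{1-1/2^*}+h^{d/2}(Th^d)^{1/2}}{hT}\lesssim h^{d-1}T^{-1/2^*},$$
with a constant independent of $T$.

For the other terms, centre at $x^{(k)}$, rotate by $D\Phi_k(0)^{-1}$, and divide lengths and times by $h$. The friction tends to $\alpha$, and the domain converges locally smoothly to $\R^d_+$. The measure $h^{1-d}\nu$ on $\Sigma_k^-$ converges to $(v_d)_+\,dy\,M(dv)$ over $\omega$. Drive the rescaled processes and the reflected process in $\R^d_+$ by the same Brownian motion.

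The latter has the law of the free process folded across $\{y_d=0\}$. Almost surely its collisions are locally finite and transversal. None lies on $\partial\omega\times\{0\}$, because the collision times depend only on the last coordinate, and the other coordinates are independent of it and Gaussian. Between collisions the paths depend continuously on their initial data and on the friction, and transversal hitting times are stable. By induction, the successive collision times and positions converge almost surely. So the third term of \eqref{markov} tends to $0$. Also, for almost every $t$, $\P_z[\tau>ht]$ tends to the probability that the free process avoids $\omega\times\{0\}$ during $(0,t]$. Dominated convergence, followed by the limit $T\to\infty$, gives $h^{1-d}J_k=\mathcal C_\omega(\alpha)(b_k-\bar u)+o(1)$.

\medskip\noindent\emph{Step 3: $\alpha=\infty$.} Here $c\asymp h^{d-2}/\gamma$. Let $\Psi_0$ be a smooth compactly supported field on $\overline{\R^d_+}$, whose normal component on the boundary is supported in $\omega$. Let $m_0$ be its outward flux, and transport $\hat\Psi=h^{-1}\Psi_0(y/h)$. Then $\int_{\Sigma_k}\Psi\cdot n\,d\sigma=\int_\Omega\dv\Psi=h^{d-2}m_0$. With constants depending on $\Psi_0$,
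$$\|\Psi\|\lesssim h^{(d-2)/2},\qquad \|\Psi\|_{L^2(\Sigma)}\lesssim h^{(d-3)/2},\qquad \|\nabla\Psi\|\lesssim h^{(d-4)/2}.$$
Apply \eqref{W1}, and estimate $\int(\rho-\bar u)\dv\Psi$ by Lemma \ref{dec} and the Sobolev inequality. Whenever $\gamma h\gtrsim1$, we obtain
\begin{equation}\label{thomson}
\Big|\gamma\int_\Omega j\cdot\Psi-(b_k-\bar u)h^{d-2}m_0\Big|\lesssim\D\,(\gamma h^{d-2})^{1/2}\Big(\|\dv\Psi_0\|_{L^{2d/(d+2)}}+\frac{C_{\Psi_0}}{(\gamma h)^{1/2}}\Big),
\end{equation}
where the implicit constant does not depend on $\Psi_0$.

For each $\eta>0$ there are such a field and a function $F_0$, admissible in the definition of $\capa(\omega)$, with
\begin{equation}\label{approx}
\|\nabla F_0-\Psi_0\|_{L^2(\R^d_+)}+\|\dv\Psi_0\|_{L^{2d/(d+2)}}+|m_0-\capa(\omega)|\le\eta .
\end{equation}
To see this, let $U_*\in\dot H^1(\R^d_+)$ be the limit of a minimizing sequence $F_0$. It is orthogonal to the test functions vanishing near $\overline\omega\times\{0\}$. These are dense among the functions whose trace vanishes on $\omega$. Indeed, for a Lipschitz open set $O$, $C_c^\infty(O)$ is dense among the $H^{1/2}$ functions supported in $\overline O$ \cite[Theorem 3.29]{Mc}, and we take $O=\R^{d-1}\setminus\overline\omega$.

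For $\psi\in C_c^\infty(\omega)$, let $U_\psi$ be the decaying harmonic function with outward normal derivative $\psi$. The functions whose trace vanishes on $\omega$ form the orthogonal complement of the $U_\psi$. Hence $U_*$ is a limit of such potentials, and along them $\int\psi=\int\nabla U_\psi\cdot\nabla U_*\to\capa(\omega)$. Take $\Psi_0=\chi(\cdot/R)\nabla U_\psi$, with $\chi$ a cutoff and $R$ large. Since $|\nabla U_\psi|\lesssim|y|^{1-d}$, the norm of its divergence in \eqref{approx} is $O(R^{1-d/2})$. This proves \eqref{approx}.

Now transport $\hat F=F_0(y/h)$. Then $\|\nabla F-\Psi\|\le(\eta+o(1))h^{(d-2)/2}$ and $\la s,F\ra=o(c)$. By \eqref{W0}, \eqref{thomson} and \eqref{approx},
$$J_k=\int_\Omega j\cdot\Psi+O(\eta c)+o(c)=\frac{h^{d-2}}\gamma\capa(\omega)(b_k-\bar u)+O(\eta c)+o(c).$$
Letting $\eta\to0$ completes the proof of \eqref{claim}.

\medskip\noindent\emph{Step 4: $\mathfrak c$ is continuous and positive on $[0,\infty]$.} Keep only the window $\Sigma_k$, and take $u(z)=\E_z[e^{-c\tau}]$. By \eqref{W0}, $J_k=c|\Omega|\bar u$. So \eqref{claim} shows that
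$$\bar u\to\frac{\mathfrak c(\alpha)}{|\Omega|+\mathfrak c(\alpha)}$$
along every sequence with $h\to0$, $\gamma\ge1$ and $\gamma h\to\alpha$. Let $\alpha_i\in(0,\infty)$ tend to $\alpha\in[0,\infty]$. Choose $h_i\le\min(\alpha_i,1/i)$ so small that, for $\gamma=\alpha_i/h_i$, the number $\bar u$ is within $1/i$ of $\mathfrak c(\alpha_i)/(|\Omega|+\mathfrak c(\alpha_i))$. The convergence along this sequence gives $\mathfrak c(\alpha_i)\to\mathfrak c(\alpha)$.

Clearly $\mathfrak c(0)$ and $\mathfrak c(\infty)$ are positive. Suppose that $\mathfrak c(\alpha)=0$ for some $\alpha\in(0,\infty)$, and take $\gamma=\alpha/h$. Then $\bar u\to0$ and $\mathcal E\le J_k=o(c)$, so $\D^2=o(c)$. In \eqref{thomson}, both $\gamma\int j\cdot\Psi$ and the right-hand side are then $o(h^{d-2})$. This is impossible if $m_0\ne0$.

Step 4 proves \eqref{ends} and the other assertions on $\mathcal C_\omega$. Since $\Cc_k=\mathfrak c(\gamma h)c_k$, it also gives $\Cc_k\asymp c_k$, and it turns \eqref{claim} into the formula of Proposition \ref{flux}. \qed

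\subsection{End of the proof of Theorem \ref{T1}}
Set $\kappa=\Cc/|\Omega|\asymp c$, so that $\Theta\kappa\to0$ by \eqref{small}. Fix $p>0$ and $i$, and let $u(z)=\E_z[e^{-p\kappa\tau};X_\tau\in\Sigma_i]$. Proposition \ref{flux} applies with $b_k=\one_{k=i}$. Together with \eqref{W0} for $F=1$, it gives $\D^2\lesssim\kappa$ and
$$p\,\Cc\,\bar u=\sum_kJ_k=\Cc_i-\Cc\bar u+o(\Cc).$$
This is \eqref{hyp} for $A=\Sigma_i^+$ and $\theta=\Cc_i/\Cc$. The choice $b_k=1$ for all $k$ gives \eqref{hyp} for $(\Sigma^+,1)$. Proposition \ref{transfer} yields \eqref{law} and \eqref{mean}. \qed

\section{Proofs of Proposition \ref{sharp} and Corollary \ref{cor}}\label{S5}

\subsection{Proof of Proposition \ref{sharp}}
In both cases, \eqref{cond} and \eqref{ends} give $\Cc\sim|\Sigma|/\sqrt{2\pi}$. Set $\kappa=\Cc/|\Omega|$.

(i) Suppose that \eqref{law} holds for every initial law with bounded density. Then $u(z)=\E_z[e^{-\kappa\tau}]$ satisfies $\la u,f\ra\to\frac12\int f\,dm$ for every bounded $f$. Let $\varphi(v)\ge0$ be smooth, radial, nonzero and supported in $\{|v|\le\delta\}$. By \eqref{weak},
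$$\kappa\la u,\varphi\ra-\gamma\la u,(\Delta_v-v\cdot\nabla_v)\varphi\ra=\int_{\Sigma^-}q\varphi\,d\nu\le\delta|\Sigma|\int\varphi\,dM .$$
The function $(\Delta_v-v\cdot\nabla_v)\varphi$ has mean zero, and $\gamma=O(|\Sigma|)$. So the left-hand side is $\frac12\Cc\int\varphi\,dM+o(|\Sigma|)$. This is a contradiction for small $\delta$.

(ii) Fix a compact set of velocities of positive measure inside the cone. For such a velocity $v$, the billiard trajectory from $(x^{(1)},v)$ returns to $x^{(1)}$ after one reflection, before a fixed time $T$. Both collisions are transversal. Hence, for the process started at a nearby point $(x_0,v)\in\Gamma^-$, the second collision occurs before $T+1$, at a distance
$$O\Big(|x_0-x^{(1)}|+\gamma+\sqrt\gamma\sup_{t\le T+1}|B_t|\Big)$$
from $x^{(1)}$, provided this quantity is small. For a small fixed $\delta$, this collision lies in $\Sigma$ when $|x_0-x^{(1)}|\le\delta\e$ and $\sup_{t\le T+1}|B_t|\le\delta$. Therefore $\int_{\Sigma^-}\P_z[\tau\le T+1]\,d\nu\ge\delta'\nu(\Sigma^-)$ for a fixed $\delta'>0$. By \eqref{last} with $f=1$,
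$$\P_\mu[\tau\le p/\kappa]\le(1-\delta')p+o(1).$$
For small $p$, this contradicts the limit $1-e^{-p}$ given by \eqref{law}. \qed

\subsection{Proof of Corollary \ref{cor}}
By \eqref{cond},
$$\frac\e{\Cc_k}=\Big(\frac{\sqrt{2\pi}}{l_k}+\frac{\gamma\e|\ln\e|}\pi\Big)(1+o(1)).$$
It remains to take $t=0$ in \eqref{law}. \qed

\end{document}
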